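\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded approximations of the canonical commutation relation]
{Bounded approximations of the canonical commutation relation:\\ the optimal growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No two bounded operators satisfy $QP-PQ=\ii\one$. If the relation is only required up to an error $\varepsilon$ in operator norm, Popa's inequality gives $\|Q\|\|P\|\geqslant\frac12\log\frac1\varepsilon$, whereas the known constructions need a higher power of the logarithm. We construct, on every infinite-dimensional Hilbert space, pairs with $\|Q\|\|P\|=O(\log\frac1\varepsilon)$. This determines the optimal order, answering a question of Popa as Tao expected. We also strengthen the lower bound: the imaginary parts alone satisfy $\|\im Q\|\|\im P\|\geqslant(0.673\ldots-o(1))\log\frac1\varepsilon$. The latter bound persists when the real part of $P$ is unbounded and self-adjoint, and fails when it is only hermitian.
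\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Unbounded operators enter quantum mechanics together with the canonical commutation relation $[Q,P]:=QP-PQ=\ii\one$. By the theorem of Wintner \cite{Wintner} and Wielandt \cite{Wielandt}, this relation has no bounded solutions. Hence operator domains must be specified, and self-adjointness becomes a stronger property than hermiticity.

This is one of the steps by which Cintio and Michelangeli \cite{CM} motivate the self-adjointness of observables. The characterisations of self-adjointness that they present are classical. The quantitative form of the obstruction to boundedness, which they state in \cite[Example 2.6]{CM} and prove in \cite[Sect.~5]{CM}, comes instead with an open problem. It is Popa's inequality \cite{Popa}: for bounded $Q$ and $P$,
\begin{equation}\label{eq:popa}
\big\|[Q,P]-\ii\one\big\|\leqslant\varepsilon
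\qquad\Rightarrow\qquad
\|Q\|\,\|P\|\geqslant\frac12\log\frac1\varepsilon\,.
\end{equation}
Popa asked whether \eqref{eq:popa} can be substantially improved. Tao \cite{Tao} constructed pairs with $\|Q\|\|P\|=O(\log^5\frac1\varepsilon)$ and expressed the belief, recorded also in \cite{CM}, that the order in \eqref{eq:popa} is the true one.

We prove that this is so, and that the logarithm is already forced on the imaginary parts $\im T:=\frac1{2\ii}(T-T^\dagger)$ of the two operators. Fix an infinite-dimensional complex Hilbert space $\cH$ and set
\[
\mathsf{N}(\varepsilon):=\inf\|Q\|\,\|P\|\,,\qquad
\mathsf{I}(\varepsilon):=\inf\|\im Q\|\,\|\im P\|\,,
\]
both infima being over the bounded pairs on $\cH$ with $\|[Q,P]-\ii\one\|\leqslant\varepsilon$. Our conclusion (Corollary \ref{cor:main}) is that for all $0<\varepsilon\leqslant\frac12$
\begin{equation}\label{eq:main}
\frac1{27}\log\frac1\varepsilon\;\leqslant\;\mathsf{I}(\varepsilon)\;\leqslant\;\mathsf{N}(\varepsilon)\;\leqslant\;2^{45}\log\frac1\varepsilon\,,
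\end{equation}
and that
\begin{equation}\label{eq:liminf}
\liminf_{\varepsilon\downarrow0}\frac{\mathsf{I}(\varepsilon)}{\log\frac1\varepsilon}\;\geqslant\;\frac{\pi^2}{16\,\mathrm{G}}\;=\;0.673\ldots\;>\;\frac12\,,
\end{equation}
where $\mathrm{G}=\sum_{k\geqslant0}(-1)^k(2k+1)^{-2}=0.9159\ldots$ is Catalan's constant. The constant $2^{45}$ comes from generous estimates, and we do not determine the best constants.

\begin{table}[ht]
\small
\begin{tabular}{|l|c|}
\hline
\textsf{if $\im Q$ is small, $\log\|e^{sQ}\|$ is almost linear in $s\geqslant0$;} & \\
\textsf{this forces $\|\im Q\|\|\im P\|$ to be logarithmically large} & Theorem \ref{thm:lower}\\ \hline
\textsf{a $3\times3$ differential system has formal exponents with sum zero} & Lemma \ref{lem:formal}\\ \hline
\textsf{in infinite direct sums, all exponents can be shifted by the same amount} & Sect.~\ref{sec:regroup}\\ \hline
\textsf{the shift yields a polynomial that almost intertwines two systems} & Proposition \ref{prop:W}\\ \hline
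\textsf{division by this polynomial yields the almost canonical pair} & Proposition \ref{prop:XD}\\ \hline
\end{tabular}
\medskip
\caption{Outline of the argument.}\label{tab:outline}
\end{table}

Section \ref{sec:lower} presents the lower bound and the role that self-adjointness plays in it. Section \ref{sec:upper} presents the construction, which is the main contribution of this work. The steps are listed in Table \ref{tab:outline}. Section \ref{sec:retro} reviews earlier results and identifies what we borrow from them. The proofs are collected in Section \ref{sec:proofs}.

\section{First part: the distance from self-adjointness is at least logarithmic}\label{sec:lower}

\subsection{Only the imaginary parts enter the bound}~

For a bounded operator $T$, the number $\|\im T\|$ is the distance from $T$ to the bounded self-adjoint operators, and $\|\im T\|\leqslant\|T\|$. Inequality \eqref{eq:popa} leaves open the possibility of approximating the canonical relation by operators that are large, yet close to observables. The following theorem excludes it, even when one of the two operators is unbounded.

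\begin{theorem}\label{thm:lower}
On a non-zero complex Hilbert space, let $Q$ be bounded and let $P=P_0+\ii B$, where $P_0$ is self-adjoint, possibly unbounded, $B=:\im P$ is bounded and self-adjoint, and $\cD(P)=\cD(P_0)$. Assume that $Q\cD(P)\subset\cD(P)$ and that, for some $\varepsilon>0$,
\[
\|(QP-PQ)\psi-\ii\psi\|\leqslant\varepsilon\|\psi\|\qquad\forall\psi\in\cD(P)\,.
\]
Set $\kappa:=\frac{16\,\mathrm{G}}{\pi^2}\|\im Q\|\|\im P\|$. Then
\begin{equation}\label{eq:lower}
\varepsilon\;\geqslant\;\frac{e^{-1-\kappa}}{1+\kappa}
\qquad\textrm{and}\qquad
\varepsilon\;\geqslant\;1-2\sqrt\kappa\,.
\end{equation}
In particular, if $\varepsilon<1$,
\begin{equation}\label{eq:lower2}
\|\im Q\|\,\|\im P\|\;\geqslant\;\frac{\pi^2}{16\,\mathrm{G}}\Big(\log\frac1\varepsilon-1-\log\Big(1+\log\frac1\varepsilon\Big)\Big)\,.
\end{equation}
\end{theorem}

For small $\varepsilon$, \eqref{eq:lower2} has both a smaller left-hand side and a larger right-hand side than the bound in \eqref{eq:popa}.

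\subsection{Hermiticity of $P_0$ would not be enough}~

Self-adjointness is used in the proof through the existence of the group $e^{\ii tP}$. Familiar operators show that neither this hypothesis, nor the invariance of the domain, nor the boundedness of $Q$ can be dropped.

\begin{example}
Let $Q$ be the multiplication by $x$ and let $P=-\ii\frac{\ud}{\ud x}$. In each case below both operators are hermitian, so that $\kappa=0$, and $[Q,P]=\ii\one$ holds exactly on $\cD(QP)\cap\cD(PQ)$.
\begin{itemize}
\item[(i)] On $L^2(0,1)$, let $\cD(P)$ consist of the $H^1$-functions with $\psi(0)=\psi(1)=0$. Then $Q$ is bounded and preserves $\cD(P)$. The operator $P$ is closed, but not self-adjoint.
\item[(ii)] With the boundary condition $\psi(0)=\psi(1)$ instead, $P$ is self-adjoint, but $Q$ does not preserve $\cD(P)$.
\item[(iii)] On $L^2(\mathbb{R})$ both operators are self-adjoint on their natural domains and preserve the Schwartz space, which is a common core, but $Q$ is unbounded.
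\end{itemize}
\end{example}

\section{Second part: logarithmic norms are enough}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $\cH$ be an infinite-dimensional complex Hilbert space and let $0<\varepsilon\leqslant\frac12$. There exist bounded operators $Q,P$ on $\cH$ with
\[
\big\|[Q,P]-\ii\one\big\|\leqslant\varepsilon\,,\qquad \|Q\|\,\|P\|\leqslant2^{45}\log\frac1\varepsilon\,.
\]
\end{theorem}

From now on $n\geqslant1$ is an integer, eventually of order $\log\frac1\varepsilon$, and
\[
h:=1/n\,.
\]
On polynomials in $z$ with values in a Hilbert space, the commutator of $h\frac{\ud}{\ud z}+A(z)$ with the multiplication by $z$ equals $h\one$, for any operator-valued polynomial $A$. We look for an $A$, and for a monic operator-valued polynomial $W$ of degree $n$, such that this identity nearly survives the reduction modulo $W$.

By a \emph{formal series} we mean a series in integer powers of $z$ with finitely many positive powers. Such series are multiplied and differentiated term by term, and their convergence is never needed.

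\subsection{A finite system has formal exponents with sum zero}~

The first ingredient is the classical formal diagonalisation of a linear differential system at $z=\infty$, with explicit control of the dependence on $n$.

\begin{lemma}\label{lem:formal}
Let $\Lambda=\mathrm{diag}(\lambda_j)$, $V=(V_{jk})$, $\Theta=\mathrm{diag}(\theta_j)$ be $3\times3$ matrices with $|\lambda_j-\lambda_k|\geqslant1$ for $j\neq k$, $V_{jj}=0$, $|V_{jk}|\leqslant2$, $|\theta_j|\leqslant2$, and
\begin{equation}\label{eq:theta}
\theta_j=\sum_{k\neq j}\frac{V_{jk}V_{kj}}{\lambda_j-\lambda_k}\,.
\end{equation}
There is a unique formal series $g=\sum_{m\geqslant0}g_mz^{-m}$ with $g_0=\one$ such that
\begin{equation}\label{eq:g}
hg'+(\Lambda z+V)\,g-g\,(\Lambda z+\Theta z^{-1})=0\,.
\end{equation}
The coefficients of $g$ and of its formal inverse satisfy
\begin{equation}\label{eq:gbound}
\|g_m\|\leqslant2^{n+9m}\,,\qquad\|(g^{-1})_m\|\leqslant2^{n+9m}\qquad(0\leqslant m\leqslant n+1)\,.
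\end{equation}
\end{lemma}

We call the $\theta_j$ the \emph{exponents} of $\Lambda z+V$. By \eqref{eq:theta} their sum is zero. There is no other constraint on them.

\begin{example}\label{ex:V}
Label rows and columns by $j\in\{-1,0,1\}$ and let $\lambda_j=j$. If $\theta_{-1}+\theta_0+\theta_1=0$ and $|\theta_j|\leqslant2$, then
\[
V=\begin{pmatrix}0&-\theta_{-1}&0\\1&0&1\\0&\theta_1&0\end{pmatrix}
\]
satisfies the hypotheses of Lemma \ref{lem:formal}. Indeed, the three sums in \eqref{eq:theta} equal $\theta_{-1}$, $-\theta_{-1}-\theta_1$, and $\theta_1$.
\end{example}

\subsection{In infinite dimensions all exponents can be shifted at once}\label{sec:regroup}~

For matrices, $\Theta$ and $\Theta+\one$ cannot both have trace zero. Infinite multiplicity removes this obstruction, because the values $\{-2,1\}$ and the shifted values $\{-1,2\}$ can both be arranged in triples with sum zero:
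\[
-2+1+1=0\,,\qquad -1-1+2=0\,.
\]

Let $\cK$ be a Hilbert space with orthonormal basis $e_{j,\theta,\nu}$, where $j\in\{-1,0,1\}$, $\theta\in\{-2,1\}$, $\nu\in\mathbb{N}$. Define on $\cK$
\[
\Lambda e_{j,\theta,\nu}:=j\,e_{j,\theta,\nu}\,,\qquad\Theta e_{j,\theta,\nu}:=\theta\,e_{j,\theta,\nu}\,.
\]
A \emph{triple} is a set of three basis vectors, one for each value of $j$. Its \emph{pattern} is the list $(\theta_{-1},\theta_0,\theta_1)$ of their second labels. We fix two partitions of the same basis into triples:
\begin{itemize}
\item a partition $\mathcal{T}$ with patterns $(-2,1,1)$, $(1,-2,1)$, $(1,1,-2)$;
\item a partition $\widetilde{\mathcal{T}}$ with patterns $(1,-2,-2)$, $(-2,1,-2)$, $(-2,-2,1)$.
\end{itemize}
To obtain either one, take countably infinitely many copies of each of its three patterns. Every pair $(j,\theta)$ then occurs countably infinitely many times, and its occurrences can be numbered by $\nu$.

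On each triple of $\mathcal{T}$ the eigenvalues of $\Theta$ have sum zero. Let $V$ be the direct sum over $\mathcal{T}$ of the corresponding matrices of Example \ref{ex:V}. On each triple of $\widetilde{\mathcal{T}}$ the eigenvalues of $\Theta+\one$, namely $2,-1,-1$ in some order, have sum zero. Let $\widetilde V$ be the direct sum over $\widetilde{\mathcal{T}}$ of the matrices corresponding to these eigenvalues. Then $\|\Lambda\|=1$ and $\|V\|,\|\widetilde V\|\leqslant6$. Set
\[
A(z):=\Lambda z+V\,,\qquad\widetilde A(z):=\Lambda z+\widetilde V\,.
\]

By Lemma \ref{lem:formal}, the systems $h\frac{\ud}{\ud z}+A$ and $h\frac{\ud}{\ud z}+\widetilde A$ have formal normal forms that differ only by $z^{-1}\one$. Since $hn=1$, this difference is produced by conjugation with $z^n$. The two systems are therefore intertwined by a formal series with leading term $z^n\one$. Its polynomial part has the following properties.

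\begin{proposition}\label{prop:W}
There are a polynomial $W(z)=z^n\one+w_1z^{n-1}+\dots+w_n$, whose coefficients are bounded operators on $\cK$, and a bounded operator $E$ on $\cK$, independent of $z$, such that
\begin{equation}\label{eq:W}
hW'+AW-W\widetilde A=E\,,\qquad\|E\|\leqslant2^{12n+11}\,.
\end{equation}
Moreover, for $|z|\geqslant r_0:=2^{15}$ the operator $W(z)$ is invertible, and
\begin{equation}\label{eq:Wbounds}
\|W(z)\|\leqslant2\cdot4^n|z|^n\,,\qquad\|W(z)^{-1}\|\leqslant4^{n+1}|z|^{-n}\,.
\end{equation}
\end{proposition}

The bound on $E$ is large. However, on a sufficiently large circle, independent of $n$, it is exponentially small compared with $W$.

\subsection{Division by $W$ produces the two operators}~

Since $W$ is monic, every $\cK$-valued polynomial $F$ can be written uniquely as
\begin{equation}\label{eq:division}
F=Wq+f\,,\qquad\deg f<n\,,\qquad\deg q\leqslant\deg F-n\,,
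\end{equation}
with $\cK$-valued polynomials $q$ and $f$. We denote the remainder $f$ by $\Pi F$. On the space $\cM$ of $\cK$-valued polynomials of degree less than $n$ define
\begin{equation}\label{eq:XD}
Xf:=\Pi(zf)\,,\qquad Df:=\Pi(hf'+Af)\,.
\end{equation}

It remains to choose the norm of $\cM$. For a $\cK$-valued Laurent series $F=\sum_mF_mz^m$ convergent near the circle $|z|=t$, write
\[
\|F\|_t^2:=\frac1{2\pi}\int_0^{2\pi}\|F(te^{\ii\varphi})\|^2\,\ud\varphi=\sum_mt^{2m}\|F_m\|^2\,.
\]
Fix $r:=16\,r_0=2^{19}$ and set
\begin{equation}\label{eq:norm}
\|f\|_{\cM}:=\inf\big\{\|F\|_r\;\big|\;\deg F<2n\,,\ \Pi F=f\big\}\,.
\end{equation}
The $n$ additional degrees allowed for $F$ absorb the factors $4^n$ in \eqref{eq:Wbounds}, while $h\frac{\ud}{\ud z}$ stays uniformly bounded.

\begin{proposition}\label{prop:XD}
With the norm \eqref{eq:norm}, $\cM$ is a separable infinite-dimensional Hilbert space, on which
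\[
\|X\|\leqslant2^{20}\,,\qquad\|D\|\leqslant2^{21}\,,\qquad\big\|[D,X]-h\one\big\|\leqslant2^{32-5n}\,.
\]
\end{proposition}

Theorem \ref{thm:upper} follows by taking $Q=X$ and $P=-\ii nD$.

\subsection{Conclusion: the two bounds have the same order}~

\begin{corollary}\label{cor:main}
On every infinite-dimensional complex Hilbert space, \eqref{eq:main} holds for all $0<\varepsilon\leqslant\frac12$, and \eqref{eq:liminf} holds.
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{thm:upper}, and $\mathsf{I}\leqslant\mathsf{N}$ because $\|\im T\|\leqslant\|T\|$. If $\varepsilon\leqslant\frac12$, the second inequality in \eqref{eq:lower} gives $\kappa\geqslant\frac1{16}$. The first one then gives
\[
\log\tfrac1\varepsilon\leqslant1+2\kappa\leqslant18\kappa\leqslant27\,\|\im Q\|\|\im P\|\,,
\]
since $16\,\mathrm{G}/\pi^2<\frac32$. Finally, \eqref{eq:liminf} follows from \eqref{eq:lower2}.
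\end{proof}

\section{Commutators close to the identity: a short retrospective}\label{sec:retro}

\textbf{I. Exact commutators.} After \cite{Wintner,Wielandt}, Brown and Pearcy \cite{BP} characterised the commutators of bounded operators on an infinite-dimensional Hilbert space. Their theorem implies that $\one$ is a norm limit of commutators. In finite dimensions the trace prevents any error smaller than $1$.

\textbf{II. Lower bounds.} Inequality \eqref{eq:popa} and the question of its optimality are from \cite{Popa} (see Remark 2.9 therein). Drnov\v{s}ek and Kandi\'c \cite{DK} proved an analogue for ordered normed algebras. It is classical that $\|[Q,P]-\ii\one\|\geqslant1$ for bounded operators one of which is self-adjoint (see, e.g., \cite{Williams}). This is the case $\kappa=0$ of Theorem \ref{thm:lower}. Our proof of that theorem uses Hirschman's form of the three lines theorem \cite{SW} and the standard integral solution of the Sylvester equation, which goes back to Heinz (see \cite{BR}).

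\textbf{III. Upper bounds.} The bound $\mathsf{N}(\varepsilon)=O(\varepsilon^{-2})$ is essentially in \cite{Popa} (see \cite[Proposition 0.2]{Tao}). Tao \cite{Tao} obtained $O(\log^5\frac1\varepsilon)$, and Krishna and Johnson \cite{KJ} extended his result to a class of unital $C^*$-algebras. We also recall an announcement by B.~Bilich of a refinement of Tao's construction with exponent $4$; we have not been able to consult it, and we do not use it. By \eqref{eq:popa}, the exponent $1$ in Theorem \ref{thm:upper} cannot be lowered.

\textbf{IV. Relation to Tao's construction.} The algebraic form of \eqref{eq:XD}, with $X$ a companion matrix and the error confined to one corner, is Tao's. In our notation he takes $A(z)$ proportional to $uz+v$, where $u,v$ are isometries with orthogonal ranges. He finds the coefficients of $W$ by a contraction argument, which loses powers of $n$, and then uses diagonal weights. The new elements here are the pair $A,\widetilde A$ of Subsect.~\ref{sec:regroup}, for which \eqref{eq:W} is solved by linear recursions with no smallness condition, and the quotient norm \eqref{eq:norm}.

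\textbf{V. Irregular singular points.} The existence part of Lemma \ref{lem:formal} is classical \cite{Wasow}. Up to normalisation, the $\theta_j$ are the exponents of formal monodromy. Gauge transformations that shift such exponents by integers are known as Schlesinger transformations \cite{JM}. For finite systems the shifts must add up to zero, whereas in Subsect.~\ref{sec:regroup} they are all equal and non-zero.

\section{Proofs}\label{sec:proofs}

We use the following form of the three lines theorem \cite[Chapter V, Lemma 4.2]{SW}. If $f$ is an entire function of exponential type and $0<\tau<1$, then
\begin{equation}\label{eq:hirschman}
\log|f(\tau)|\leqslant\int_{\mathbb{R}}\Big(\omega_\tau^-(y)\log|f(\ii y)|+\omega_\tau^+(y)\log|f(1+\ii y)|\Big)\ud y\,,
\end{equation}
where
\[
\omega_\tau^\pm(y)=\frac{\sin\pi\tau}{2(\cosh\pi y\pm\cos\pi\tau)}\,,\qquad\int_{\mathbb{R}}\omega_\tau^+=\tau\,,\qquad\int_{\mathbb{R}}\omega_\tau^-=1-\tau\,.
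\]

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $a:=\|\im Q\|$, $b:=\|B\|$, and $\gamma:=8\mathrm{G}/\pi^2$, so that $\kappa=2\gamma ab$. Let $R$ be the bounded extension of $[Q,P]-\ii\one$; thus $\|R\|\leqslant\varepsilon$. Fix $s>2b$ and set $Y:=e^{sQ}$.

\underline{Step 1: interpolation.} The real part of $\ii yQ$ is $-y\im Q$, hence $\|e^{\ii yQ}\|\leqslant e^{a|y|}$ for real $y$. For unit vectors $\phi,\psi$, the function $f(\zeta):=\langle\phi,e^{\zeta sQ}\psi\rangle$ (the scalar product being linear in the second entry) therefore satisfies
\[
|f(\ii y)|\leqslant e^{as|y|}\,,\qquad|f(1+\ii y)|\leqslant\|Y\|e^{as|y|}\,.
\]
By \eqref{eq:hirschman},
\[
\|e^{\tau sQ}\|\leqslant\|Y\|^\tau e^{as\,\mu(\tau)}\,,\qquad\mu(\tau):=\int_{\mathbb{R}}|y|\,\big(\omega_\tau^-(y)+\omega_\tau^+(y)\big)\,\ud y\,.
\]
For $y>0$ one has
\[
\omega_\tau^-(y)+\omega_\tau^+(y)=\frac{\sin\pi\tau\,\cosh\pi y}{\sinh^2\pi y+\sin^2\pi\tau}=-\frac1\pi\,\frac{\ud}{\ud y}\arctan\frac{\sin\pi\tau}{\sinh\pi y}\,.
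\]
Integration by parts gives
\[
\mu(\tau)=\frac2\pi\int_0^\infty\arctan\frac{\sin\pi\tau}{\sinh\pi y}\,\ud y\;\leqslant\;\mu(\tfrac12)=\int_{\mathbb{R}}\frac{|y|\,\ud y}{\cosh\pi y}=\frac{4\mathrm{G}}{\pi^2}=\frac\gamma2\,.
\]
Using this for $\tau=\sigma/s$ and for $1-\tau$, we obtain
\begin{equation}\label{eq:product}
\|e^{\sigma Q}\|\,\|e^{(s-\sigma)Q}\|\leqslant e^{\gamma as}\,\|Y\|\qquad(0<\sigma<s)\,.
\end{equation}

\underline{Step 2: the commutator of $Y$ and $P$.} On $\cD(P)$ one has $PQ=QP-\ii\one-R$. Thus $Q$ is bounded on $\cD(P)$ with the graph norm, which is complete because $P$ is closed. Consequently $e^{\sigma Q}$ preserves $\cD(P)$ and is differentiable in $\sigma$ in the graph norm. For $\psi\in\cD(P)$, integrating the derivative of $\sigma\mapsto e^{\sigma Q}Pe^{(s-\sigma)Q}\psi$ over $[0,s]$ yields
\begin{equation}\label{eq:YP}
(YP-PY)\psi=\ii sY\psi+Z\psi\,,\qquad Z:=\int_0^se^{\sigma Q}Re^{(s-\sigma)Q}\,\ud\sigma\,.
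\end{equation}
By \eqref{eq:product}, $\|Z\|\leqslant\varepsilon s\,e^{\gamma as}\|Y\|$.

\underline{Step 3: use of self-adjointness.} By Stone's theorem $\ii P_0$ generates a unitary group. By the bounded perturbation theorem \cite[Theorem III.1.3]{EN}, $\ii P=\ii P_0-B$ then generates a strongly continuous group with $\|e^{\ii tP}\|\leqslant e^{b|t|}$. For $\psi\in\cD(P)$, \eqref{eq:YP} gives
\[
\frac{\ud}{\ud t}\big(e^{-st}e^{\ii tP}Ye^{-\ii tP}\psi\big)=-\ii\,e^{-st}e^{\ii tP}Ze^{-\ii tP}\psi\,.
\]
The vector in brackets tends to zero as $t\to+\infty$, because $s>2b$. Integrating over $[0,\infty)$ and using the density of $\cD(P)$, we find $\|Y\|\leqslant\|Z\|/(s-2b)$. Since $Y\neq0$, it follows that
\begin{equation}\label{eq:alls}
\varepsilon\;\geqslant\;\Big(1-\frac{2b}s\Big)e^{-\gamma as}\qquad\forall s>2b\,.
\end{equation}

\underline{Step 4: choice of $s$.} If $a=0$ let $s\to\infty$, and if $b=0$ let $s\downarrow0$. In both cases $\varepsilon\geqslant1$, so \eqref{eq:lower} holds. Assume now $ab>0$. The choice $s=2b+(\gamma a)^{-1}$ gives the first inequality in \eqref{eq:lower}. The second is trivial for $\kappa\geqslant1$. For $\kappa<1$, the choice $s=2b/\sqrt\kappa$ gives $\varepsilon\geqslant(1-\sqrt\kappa)e^{-\sqrt\kappa}\geqslant1-2\sqrt\kappa$.

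Finally let $L:=\log\frac1\varepsilon>0$. We have shown that $L\leqslant1+\kappa+\log(1+\kappa)$. Either $\kappa\geqslant L$, or $\log(1+\kappa)\leqslant\log(1+L)$. In both cases $\kappa\geqslant L-1-\log(1+L)$, which is \eqref{eq:lower2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:formal}]~

\underline{Existence and uniqueness.} Set $g_{-1}:=0$. The coefficient of $z$ in \eqref{eq:g} is $[\Lambda,g_0]=0$. The vanishing of the coefficient of $z^{-m}$ reads
\begin{equation}\label{eq:rec}
[\Lambda,g_{m+1}]+Vg_m-g_{m-1}\big(\Theta+h(m-1)\one\big)=0\qquad(m\geqslant0)\,.
\end{equation}
After a shift of the index, the off-diagonal entries of these equations are
\begin{equation}\label{eq:off}
(g_m)_{kj}=\frac{(Vg_{m-1})_{kj}-\big(\theta_j+h(m-2)\big)(g_{m-2})_{kj}}{\lambda_j-\lambda_k}\qquad(k\neq j,\ m\geqslant1)\,.
\end{equation}
The diagonal part of \eqref{eq:rec} holds for $m=0$, because $V_{jj}=0$. The remaining diagonal equations are
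\[
\sum_{k\neq j}V_{jk}(g_{m+1})_{kj}=(\theta_j+hm)(g_m)_{jj}\qquad(m\geqslant0)\,.
\]
Insert here the expression \eqref{eq:off} for $(g_{m+1})_{kj}$, and write $(Vg_m)_{kj}=V_{kj}(g_m)_{jj}+V_{kl}(g_m)_{lj}$, where $l$ is the index different from $j$ and $k$. By \eqref{eq:theta} the terms $\theta_j(g_m)_{jj}$ cancel, and what is left is
\begin{equation}\label{eq:diag}
hm\,(g_m)_{jj}=\sum_{k\neq j}\frac{V_{jk}}{\lambda_j-\lambda_k}\Big(V_{kl}(g_m)_{lj}-\big(\theta_j+h(m-1)\big)(g_{m-1})_{kj}\Big)\,.
\end{equation}
For $m=0$ both sides vanish. Thus \eqref{eq:g} is equivalent to \eqref{eq:off} and \eqref{eq:diag} for all $m\geqslant1$. Given $g_0,\dots,g_{m-1}$, equation \eqref{eq:off} determines the off-diagonal entries of $g_m$, and then \eqref{eq:diag} determines the diagonal ones.

\underline{Bounds.} Let $u_m$ be the largest modulus of an entry of $g_0,\dots,g_m$, and let $1\leqslant m\leqslant n+1$. Both $|\theta_j+h(m-2)|$ and $|\theta_j+h(m-1)|$ are at most $3$. By \eqref{eq:off}, the off-diagonal entries of $g_m$ are bounded by $(2\cdot2+3)u_{m-1}=7u_{m-1}$. By \eqref{eq:diag},
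\[
|(g_m)_{jj}|\leqslant\frac nm\cdot2\cdot2\cdot(2\cdot7+3)\,u_{m-1}=68\,\frac nm\,u_{m-1}\,.
\]
Hence $u_m\leqslant68(1+\frac nm)u_{m-1}$, and since $u_0=1$,
\[
u_m\leqslant68^m\binom{n+m}{m}\leqslant2^n\,136^m\,.
\]
Therefore $\|g_m\|\leqslant3u_m\leqslant2^n\,512^m$. The bound for $m=0$ is trivial.

\underline{The inverse.} By \eqref{eq:g}, the formal inverse of $g$ satisfies
\begin{equation}\label{eq:ginv}
h(g^{-1})'=g^{-1}(\Lambda z+V)-(\Lambda z+\Theta z^{-1})g^{-1}\,.
\end{equation}
Its transpose thus solves \eqref{eq:g} with $(\Lambda,V,\Theta)$ replaced by $(-\Lambda,-V^T,-\Theta)$. These matrices satisfy the same hypotheses, including \eqref{eq:theta}. By uniqueness, the bound just proved applies to $g^{-1}$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:W}]
Let $g$ be the direct sum over $\mathcal{T}$, and $\widetilde g$ the direct sum over $\widetilde{\mathcal{T}}$, of the series given by Lemma \ref{lem:formal}. Each sum involves only three distinct blocks, so all coefficients are bounded operators on $\cK$, and \eqref{eq:gbound} holds for $g$ and $\widetilde g$. With $N(z):=\Lambda z+\Theta z^{-1}$, equations \eqref{eq:g} and \eqref{eq:ginv} read
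\[
hg'=gN-Ag\,,\qquad h(\widetilde g^{-1})'=\widetilde g^{-1}\widetilde A-(N+z^{-1}\one)\,\widetilde g^{-1}\,.
\]
Hence $w:=g\,\widetilde g^{-1}=\sum_{m\geqslant0}w_mz^{-m}$ satisfies $w_0=\one$ and $hw'+z^{-1}w+Aw-w\widetilde A=0$. As $hn=1$, the formal series $S:=z^nw$ satisfies
\begin{equation}\label{eq:S}
hS'+AS-S\widetilde A=0\,.
\end{equation}
Let $v:=w^{-1}=\widetilde g\,g^{-1}=\sum_{m\geqslant0}v_mz^{-m}$ and $\rho:=2^{10}$. By \eqref{eq:gbound} and $m+1\leqslant2^m$,
\begin{equation}\label{eq:wv}
\|w_m\|,\ \|v_m\|\;\leqslant\;(m+1)\,4^n2^{9m}\;\leqslant\;4^n\rho^m\qquad(0\leqslant m\leqslant n+1)\,.
\end{equation}

Define $W:=\sum_{m=0}^nw_mz^{n-m}$ and $T:=S-W=w_{n+1}z^{-1}+\cdots$. By \eqref{eq:S},
\[
hW'+AW-W\widetilde A=-\big(hT'+AT-T\widetilde A\big)\,.
\]
The left-hand side has no negative powers of $z$, and the right-hand side has no positive powers. Both sides therefore equal the constant term of the latter, which is $E:=-[\Lambda,w_{n+1}]$. By \eqref{eq:wv}, $\|E\|\leqslant2\cdot4^n\rho^{n+1}=2^{12n+11}$. This proves \eqref{eq:W}.

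Let now $|z|\geqslant r_0=32\rho$, and consider the finite sums
\[
\widehat w(z):=z^{-n}W(z)=\sum_{m=0}^nw_mz^{-m}\,,\qquad\widehat v(z):=\sum_{m=0}^nv_mz^{-m}\,.
\]
By \eqref{eq:wv} both have norm at most $2\cdot4^n$, which gives the first bound in \eqref{eq:Wbounds}. Since $wv=vw=\one$ as formal series, each of $\widehat w\,\widehat v-\one$ and $\widehat v\,\widehat w-\one$ has the form $\sum_{m=n+1}^{2n}c_mz^{-m}$ with $\|c_m\|\leqslant n\,16^n\rho^m$. Its norm is therefore at most $2n\,16^n\,32^{-n-1}\leqslant\frac12$. Thus $\widehat w(z)$ is invertible, and
\[
\|\widehat w(z)^{-1}\|=\big\|\widehat v(z)\big(\widehat w(z)\widehat v(z)\big)^{-1}\big\|\leqslant4^{n+1}\,.
\]
This is the second bound in \eqref{eq:Wbounds}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:XD}]~

\underline{Step 1: estimates for the division.} Let $F=Wq+f$ as in \eqref{eq:division}, and let $f_{n-1}\in\cK$ be the coefficient of $z^{n-1}$ in $f$. The function $W^{-1}$ is holomorphic in a neighbourhood of $\{|z|\geqslant r_0\}$, and $z^nW(z)^{-1}\to\one$ as $z\to\infty$. Hence in
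\[
W^{-1}F=q+W^{-1}f
\]
the Laurent series of $W^{-1}f$ has only negative powers and starts with $f_{n-1}z^{-1}$. By orthogonality and \eqref{eq:Wbounds}, for every $t\geqslant r_0$,
\begin{equation}\label{eq:parseval}
\max\big\{\|q\|_t\,,\ \|W^{-1}f\|_t\big\}\leqslant\|W^{-1}F\|_t\leqslant4^{n+1}t^{-n}\|F\|_t\,.
\end{equation}
Moreover $\|f_{n-1}\|\leqslant r\|W^{-1}f\|_r$. Since $\|E\|\,4^{n+1}r^{-n}\leqslant2^{13-5n}$, we obtain
\begin{equation}\label{eq:small}
\|Eq\|_r\leqslant2^{13-5n}\|F\|_r\,,\qquad\|Ef_{n-1}\|\leqslant2^{32-5n}\|F\|_r\,.
\end{equation}
From \eqref{eq:Wbounds} and \eqref{eq:parseval} we also get $\|f\|_r\leqslant2\cdot4^nr^n\|W^{-1}f\|_r\leqslant8\cdot16^n\|F\|_r$.

Thus $\Pi$ is bounded on the Hilbert space of polynomials of degree less than $2n$ with norm $\|\cdot\|_r$. Its kernel is closed and its range is $\cM$, so \eqref{eq:norm} is the norm of a quotient Hilbert space. It satisfies
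\[
\|f\|_{\cM}\leqslant\|f\|_r\leqslant8\cdot16^n\|f\|_{\cM}\,.
\]
In particular $\cM$ is isomorphic to $\cK^n$, hence separable and infinite-dimensional.

\underline{Step 2: polynomials of degree $2n$.} We claim that
\begin{equation}\label{eq:2n}
\|\Pi F\|_{\cM}\leqslant2\|F\|_r\qquad\textrm{whenever }\deg F\leqslant2n\,.
\end{equation}
Let first $f=\Pi(z^{2n}\xi)$ with $\xi\in\cK$. As $W^{-1}f$ has only negative powers, \eqref{eq:parseval} with $t=r_0$ gives
\[
\|W^{-1}f\|_r\leqslant\frac{r_0}r\|W^{-1}f\|_{r_0}\leqslant\frac1{16}\,4^{n+1}r_0^n\|\xi\|\,.
\]
Multiplying by $W$ and using $r=16r_0$,
\[
\|f\|_{\cM}\leqslant\|f\|_r\leqslant\frac12\,16^nr_0^n\,r^n\|\xi\|=\frac12\|z^{2n}\xi\|_r\,.
\]
A general $F$ of degree at most $2n$ is an orthogonal sum $F_\circ+z^{2n}\xi$ with $\deg F_\circ<2n$, and $\|\Pi F_\circ\|_{\cM}\leqslant\|F_\circ\|_r$ by \eqref{eq:norm}. This proves \eqref{eq:2n}.

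\underline{Step 3: algebraic identities.} Write $\nabla F:=hF'+AF$. By \eqref{eq:W},
\[
\nabla(Wq)=W(hq'+\widetilde Aq)+Eq\,,
\]
and clearly $z\,Wq=W(zq)$. Hence, for $F=Wq+f$ as in \eqref{eq:division},
\begin{equation}\label{eq:lift}
\Pi(zF)=Xf\,,\qquad\textrm{and, if $\deg F<2n$,}\qquad\Pi(\nabla F)=Df+Eq\,.
\end{equation}
In the second identity we used that $\deg(Eq)<n$.

Let $f\in\cM$. The division of $zf$ reads $zf=Wf_{n-1}+Xf$, so \eqref{eq:lift} gives $\Pi\nabla(zf)=DXf+Ef_{n-1}$. On the other hand $\nabla(zf)=hf+z\nabla f$, and $\Pi(z\nabla f)=X\Pi\nabla f=XDf$ by the first identity in \eqref{eq:lift}. Therefore
\begin{equation}\label{eq:comm}
[D,X]f=hf-Ef_{n-1}\,,
\end{equation}
where $Ef_{n-1}$ is regarded as a constant polynomial.

\underline{Step 4: the three bounds.} Let $f\in\cM$, and let $F=Wq+f$ be any polynomial with $\Pi F=f$ and $\deg F<2n$. Then $\|hF'\|_r\leqslant\frac2r\|F\|_r$ and $\|AF\|_r\leqslant(r+6)\|F\|_r$, so $\|\nabla F\|_r\leqslant(r+7)\|F\|_r$. Both $zF$ and $\nabla F$ have degree at most $2n$. From \eqref{eq:small}--\eqref{eq:comm} we obtain
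\begin{align*}
\|Xf\|_{\cM}&\leqslant2\|zF\|_r=2^{20}\|F\|_r\,,\\
\|Df\|_{\cM}&\leqslant2\|\nabla F\|_r+\|Eq\|_r\leqslant\big(2(r+7)+2^8\big)\|F\|_r\leqslant2^{21}\|F\|_r\,,\\
\big\|[D,X]f-hf\big\|_{\cM}&\leqslant\|Ef_{n-1}\|\leqslant2^{32-5n}\|F\|_r\,.
\end{align*}
Taking the infimum over $F$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Choose $n:=8+\lceil\frac14\log_2\frac1\varepsilon\rceil$, and set $Q:=X$, $P:=-\ii nD$ on $\cM$. Then $[Q,P]-\ii\one=\ii n([D,X]-h\one)$. By Proposition \ref{prop:XD} and $n\leqslant2^n$,
\[
\big\|[Q,P]-\ii\one\big\|\leqslant2^{32-4n}\leqslant\varepsilon\,,\qquad\|Q\|\,\|P\|\leqslant2^{41}n\,.
\]
Since $\log_2\frac1\varepsilon\geqslant1$, we have $n\leqslant\frac{37}4\log_2\frac1\varepsilon\leqslant16\log\frac1\varepsilon$. This proves the theorem on $\cM$. Every infinite-dimensional $\cH$ is unitarily isomorphic to $\cM\otimes\cH$, on which $Q\otimes\one$ and $P\otimes\one$ satisfy the same bounds.
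\end{proof}

\end{document}
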